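\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\Q{{\bf Q}} \def\Z{{\bf Z}} \def\N{{\bf N}} \def\B{{\bf B}}
\def\Cp{{\bf C}_p}
\def\G{{\mathscr G}} \def\O{{\mathscr O}} \def\E{{\mathscr E}}
\def\bst{{\bf B}_{\rm st}} \def\bdr{{\bf B}_{\rm dR}}
\def\Bst{{\mathbb B}_{\rm st}} \def\Bdr{{\mathbb B}_{\rm dR}}
\def\Bcris{{\mathbb B}_{\rm cris}} \def\Bmax{{\mathbb B}_{\rm max}}
\def\rg{{\rm R}\Gamma}
\def\dr{{\rm dR}} \def\hk{{\rm HK}} \def\nr{{\rm nr}}
\def\proet{\text{\rm pro\'et}}
\def\Hom{{\rm Hom}} \def\per{{\rm per}}
\def\epsilon{\varepsilon}

\begin{document}
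\title[A short proof of the $C_{\rm st}$-conjecture in slopes $\geq 0$]
{A short proof of the $C_{\rm st}$-conjecture\\ for small varieties with de Rham slopes $\geq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Nizio{\l} extended Fontaine's $C_{\rm dR}$ and $C_{\rm st}$ comparisons to smooth dagger varieties with finite dimensional de Rham cohomology and de Rham slopes $\geq 0$. We give a short proof of their theorem. Like theirs, it starts from the basic comparison theorem and the classification of vector bundles on the Fargues--Fontaine curve. It uses neither the theory of (quasi-)Banach--Colmez spaces nor that of almost $C$-representations. These are replaced by two direct computations, one with the period $t^{-1}\log([p^\flat]/p)$ and one with Laurent series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a complete discretely valued field $K$ of mixed characteristic $(0,p)$, whose residue field $k$ is perfect and countable. Write $C$ for the completion of an algebraic closure $\overline K$, $\G_K$ for ${\rm Gal}(\overline K/K)$, and $F^\nr$ for the maximal unramified extension of $W(k)[\frac1p]$.

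\subsection{The comparison theorem for dagger varieties}
A smooth dagger variety $X$ over $C$ is called {\it small} when $\dim_CH^*_\dr(X)<\infty$. In that case $H^i_\hk(X)$ is a finite dimensional $(\varphi,N)$-module over $F^\nr$, and
$$F^0H^i_\dr(X/\bdr):=\sum_{r\geq0}t^{-r}\,{\rm Im}\big(H^i(F^r\rg_\dr(X/\bdr^+))\to H^i_\dr(X/\bdr^+)\big)$$
is a $\bdr^+$-lattice in $H^i_\hk(X)\otimes_{F^\nr}\bdr$. This pair defines a vector bundle on the Fargues--Fontaine curve. One says that $X$ {\it has de Rham slopes $\geq0$} if, for every $i$, the slopes of this bundle are $\geq 0$. Our aim is to reprove the following result.

\begin{theorem}\label{main}
{\rm (Colmez--Nizio{\l}, \cite[Th.\,1.11]{CN2})}
Let $X$ be a smooth dagger variety over $C$, small and with de Rham slopes $\geq0$, and let $i\geq 0$.

{\rm (i)} For all $r\geq i$, the functorial square
$$\xymatrix@R=5mm@C=6mm{
H^i_\proet(X,\Q_p(r))\ar[r]\ar[d]&(H^i_\hk(X)\otimes_{F^\nr}\bst^+)^{N=0,\varphi=p^r}\ar[d]\\
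H^i(F^r\rg_\dr(X/\bdr^+))\ar[r]&H^i_\dr(X/\bdr^+)}$$
is bicartesian, and so is the corresponding square of Vector Spaces.

{\rm (ii)} If $X=Y_C$, with $Y$ defined over $K$, there are functorial isomorphisms
\begin{align*}
H^i_\dr(Y)^*&\simeq\Hom_{\G_K}(H^i_\proet(X,\Q_p),\bdr)&&\text{of filtered $K$-vector spaces,}\\
H^i_\hk(X)^*&\simeq\Hom^{\rm sm}_{\G_K}(H^i_\proet(X,\Q_p),\bst)&&\text{of $(\varphi,N,\G_K)$-modules over $F^\nr$.}
\end{align*}

{\rm (iii)} There are functorial isomorphisms
\begin{align*}
\Hom_{\bdr^+}(H^i_\dr(X/\bdr^+),\bdr)&\simeq\Hom_{\rm VS}({\mathbb H}^i_\proet(X,\Q_p),\Bdr)&&\text{of $\bdr$-modules,}\\
\Hom_{F^\nr}(H^i_\hk(X),\bst)&\simeq\Hom_{\rm VS}({\mathbb H}^i_\proet(X,\Q_p),\Bst)&&\text{of $\bst$-modules.}
\end{align*}
\end{theorem}

\begin{remark}
(i) The three assertions are Conjectures 1.4, 1.6 and 1.8 of \cite{CN2} for $X$. Proper varieties, dagger affinoids, analytifications of algebraic varieties, almost proper varieties, and products of these satisfy the hypothesis \cite[Rem.\,7.2, Th.\,8.1]{CN2}. We do not revisit this list.

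(ii) The condition on the slopes cannot be dropped: Colmez, Nizio{\l} and Shao \cite{CNS} have shown that (i) fails for some families of elliptic curves over a disc.
\end{remark}

\subsection{Proofs}
The only geometric input is the basic comparison theorem of \cite{CN1}, which holds for all smooth dagger varieties. The proof has three steps.

$\bullet$ We shrink the lattice until the vector bundle becomes trivial (Proposition~\ref{lattice}). Its sections then form a $\Q_p$-vector space $V_0$ with $V_0\otimes\bst=H^i_\hk(X)\otimes\bst$. Tensoring the fundamental exact sequence with $V_0$ gives (i).

$\bullet$ The same sequence shows that pro-\'etale cohomology is built from $V_0$ and two torsion $\bdr^+$-modules (Corollary~\ref{filtration}).

$\bullet$ These torsion modules have no nonzero morphism to $\bdr$ (Chapter~\ref{vanishing}). So a morphism from pro-\'etale cohomology to $\bdr$ or $\bst$ is determined by its values on $V_0$, which gives (ii) and (iii) by one and the same argument.

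\begin{remark}[Relation to earlier work]\label{credit}
(i) The reduction to $V_0$ is due to Colmez and Nizio{\l}. They use it over $K$ \cite[Lemma 5.3, Th.\,5.8]{CN2}, and observe that it could also serve over $C$ \cite[Rem.\,5.22]{CN2}. The proof of Lemma~\ref{cech} is adapted from that of \cite[Lemma 9.6]{CN2}. No result proved in \cite{CN2} is assumed here.

(ii) The main simplification is in the third step. In \cite[Prop.\,2.14]{CN2}, the vanishing of $\Hom_{\G_K}(C,\bdr)$ comes from two theorems: Fontaine's ${\rm End}_{\G_K}(C)=K$, proved with Sen theory \cite{Fo04}, and the density of $\overline K$ in $\bdr^+$ \cite{dense}. We need neither. We show that equivariance forces a normalized map $C\to\bdr$ to be multiplicative on a closed subfield containing the $p$-power roots of unity, and that this contradicts continuity. We know of no earlier use of this argument. The facts about closed subfields of $\Cp$ that it uses are classical (see \cite{IZ}), as is the behaviour of $p^n\zeta_{p^n}$ in $\bdr^+/t^2$.

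(iii) For Vector Spaces, the vanishing is deduced in \cite[Cor.\,3.18]{CN2} from Le Bras' equivalence of categories \cite{LB}, and the proof of Theorem~\ref{main}\,(iii) also uses ${\rm Ext}^1$-groups and heights. Colmez, Gilles, Li and Nizio{\l} \cite{CGLN} recently proved a derived form of this vanishing, by means of Mac Lane resolutions and the cohomology of affine spaces, and applied it to compactly supported cohomology. Only degree $0$ matters for us. There it suffices to know that the sections of $\Bdr$ on a torus are constant, which is the easiest case of the Poincar\'e lemma of \cite{Sch}. The resulting argument applies to all torsion Modules, without finiteness or continuity assumptions.
\end{remark}

\subsubsection*{Notation and conventions}
Varieties are separated, taut and countable at infinity. We fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and set $t=\log[\epsilon]$; the cyclotomic character is $\chi$. The ring $\bst$ is embedded in $\bdr$ by $\log[p^\flat]\mapsto\log([p^\flat]/p)$. Both rings have their usual inductive limit topologies; in particular, the Fr\'echet ring $\bdr^+$ is closed in $\bdr$. We use freely that $\overline K\subset\bdr^+$ and that, for $K'/K$ finite, $\bdr^{\G_{K'}}=K'$ and $\bst^{\G_{K'}}=K'\cap F^\nr$ \cite{Fo94}.

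As in \cite{CN1,CN2}, cohomology groups are objects of the left heart ${\rm LH}$ of the category of locally convex $\Q_p$-vector spaces. This category is abelian, and forgetting the topology is an exact functor. A morphism from a cohomology group to a locally convex space is a continuous linear map on cocycles that kills coboundaries. We write $\Hom_{\G_K}$ for the equivariant morphisms, and $\Hom^{\rm sm}_{\G_K}$ for those that are equivariant under some open subgroup.

The term {\it Vector Space} (VS) has two meanings in \cite{CN2}: a pro-\'etale sheaf of $\Q_p$-vector spaces on perfectoid spaces over $C$, or a functor on sympathetic $C$-algebras (required to be separable, with elements determined by their values at $C$-points). Our proof is valid for both, and the difference shows only in the proof of Proposition~\ref{vanVS}. Blackboard letters denote VS's.

\section{Morphisms to $\bdr$}\label{vanishing}
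\subsection{Galois equivariant morphisms}
\begin{proposition}\label{vanG}
We have $\Hom_{\G_K}(C,\bdr)=0$. More generally, $\Hom_{\G_K}(t^m\bdr^+/t^n\bdr^+,\bdr)=0$ for all integers $m\leq n$.
\end{proposition}
\begin{proof}
If $\lambda:t^jC\to\bdr$ is equivariant, so is $x\mapsto t^{-j}\lambda(t^jx)$. Hence the second claim follows from the first by d\'evissage.

Let $\lambda\in\Hom_{\G_K}(C,\bdr)$. Taking invariants gives $\lambda(K')\subset K'$ for all finite $K'/K$, hence $\lambda(C)\subset\bdr^+$ by continuity. Suppose that $\lambda\neq0$. Then $\lambda(a)\neq0$ for some $a\in\overline K$. Replacing $K$ by $K(a)$ and $\lambda$ by $x\mapsto\lambda(a)^{-1}\lambda(ax)$, we may assume that $\lambda(1)=1$.

Let $\Cp\subset C$ be the closure of $\overline\Q_p$, and let $c:\G_{\Q_p}\to\Z_p$ be the Kummer cocycle of $p$, so that $\sigma(p^\flat)=\epsilon^{c(\sigma)}p^\flat$. Set
$$\beta:=t^{-1}\log([p^\flat]/p)\in\bdr^+(\Cp)\subset\bdr^+,\qquad b:=\theta(\beta)\in\Cp.$$
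For $\sigma$ in $\G_{\Q_p}$, hence also for $\sigma$ in $\G_K$, we have
\begin{equation}\label{action}
\sigma(\beta)=\chi(\sigma)^{-1}(\beta+c(\sigma)),\qquad\sigma(b)=\chi(\sigma)^{-1}(b+c(\sigma)).
\end{equation}
Let $R$ be the closure of $\Q_p[b]$ in $\Cp$.

\smallskip
$\bullet$ {\it Step 1: on $R$, the map $\lambda$ is a ring homomorphism and a section of $\theta$.}
By linearity and continuity, it suffices to prove that $\lambda(b^n)=\beta^n$ for all $n$. This holds for $n=0$. Let $n\geq1$, assume it for smaller exponents, and set $\delta=\lambda(b^n)-\beta^n\in\bdr^+$. By \eqref{action} and the binomial formula,
$$\sigma(\delta)=\chi(\sigma)^{-n}\big(\lambda((b+c(\sigma))^n)-(\beta+c(\sigma))^n\big)=\chi(\sigma)^{-n}\delta,\qquad\sigma\in\G_K.$$
Therefore $t^n\delta\in K\cap t\bdr^+=0$.

\smallskip
$\bullet$ {\it Step 2: $R$ contains every $\zeta_{p^n}$.}
Let $x\in R$ be nonzero. The field $\Cp$ has value group $\Q$ and residue field $\overline{\bf F}_p$, so $|p^mx^n-1|<1$ for some $m\in\Z$ and $n\geq1$. The geometric series then inverts $p^mx^n$ in $R$. Thus $R$ is a complete field, and $\Cp$ is the completion of its algebraic closure. By the Ax--Sen--Tate theorem \cite{Ax}, $R$ is the fixed field of the continuous $R$-automorphisms of $\Cp$, that is, of the $\sigma\in\G_{\Q_p}$ which fix $b$. By \eqref{action}, such a $\sigma$ satisfies
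$$(\chi(\sigma)-1)\,b=c(\sigma).$$
Now $b\notin\Q_p$: otherwise this identity would hold on all of $\G_{\Q_p}$, and the Kummer class of $p$ in $H^1(\G_{\Q_p},\Q_p(1))$ would vanish. Hence $\chi(\sigma)=1$, and $\sigma$ fixes $\zeta_{p^n}$.

\smallskip
$\bullet$ {\it Step 3: the contradiction.}
By the first two steps, $\lambda(\zeta_{p^n})$ is the unique $p^n$-th root of unity of $\bdr^+$ that lifts $\zeta_{p^n}$, namely $[\epsilon^{1/p^n}]\exp(-t/p^n)$. Hence
$$\zeta_{p^n}\,t=p^n[\epsilon^{1/p^n}]-\lambda(p^n\zeta_{p^n})\quad\text{in }\bdr^+/t^2.$$
The right-hand side tends to $0$, because ${\bf A}_{\rm inf}$ is bounded and $\lambda$ is continuous. The left-hand side does not, because $\bdr^+/t^2$ induces on $Ct$ the topology of $C$.
\end{proof}

\subsection{Morphisms of Vector Spaces}
By a {\it torsion Module} we mean any VS which is a module over $\Bdr^+/t^m$ for some $m$.

\begin{proposition}\label{vanVS}
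If ${\mathbb W}$ is a torsion Module, then $\Hom_{\rm VS}({\mathbb W},\Bdr)=0$.
\end{proposition}
\begin{proof}
By d\'evissage we may assume that $t{\mathbb W}=0$, so that ${\mathbb W}(\Lambda)$ is a $\Lambda$-module, functorially in $\Lambda$. Let $\lambda:{\mathbb W}\to\Bdr$ be a morphism.

For a perfectoid $C$-algebra $\Lambda$, set $\Lambda_\infty=\Lambda\langle T^{\pm1/p^\infty}\rangle$, and let $\gamma$ be the $\Lambda$-automorphism $T^{1/p^n}\mapsto\zeta_{p^n}T^{1/p^n}$. Modulo each power of $t$, the ring $\Bdr^+(\Lambda_\infty)$ is the completed direct sum of the $\Bdr^+(\Lambda)[T^\flat]^\alpha$, for $\alpha\in\Z[\frac1p]$. So an element of $\Bdr(\Lambda_\infty)$ is determined by its coefficients $x_\alpha\in\Bdr(\Lambda)$, and $\gamma$ multiplies $x_\alpha$ by $[\epsilon^\alpha]$. If $\alpha\neq0$, then $[\epsilon^\alpha]-1$ is a nonzero element of the field $\bdr$. Hence
\begin{equation}\label{constant}
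\Bdr(\Lambda_\infty)^{\gamma=1}=\Bdr(\Lambda).
\end{equation}

$\bullet$ {\it Sheaves.} Let $w\in{\mathbb W}(\Lambda)$. The element $Tw$ of ${\mathbb W}(\Lambda_\infty)$ is fixed by $\gamma$, so $\lambda(Tw)\in\Bdr(\Lambda)$ by \eqref{constant}. Its specializations at $T=1$ and $T=-1$ therefore agree. This says that $\lambda(w)=\lambda(-w)$, so $\lambda(w)=0$.

$\bullet$ {\it Functors on sympathetic algebras.} Take $\Lambda=C$, and let $\Lambda'$ be the sympathetic closure of $\Lambda_\infty$ \cite[\S\,5]{CB}. It is the completion of a Galois tower of finite \'etale extensions, with group $H$ say, and both $\gamma$ and the $C$-points of $\Lambda_\infty$ extend to it. Pro-\'etale descent \cite[Lemma 4.10]{Sch} gives $(\Lambda')^H=\Lambda_\infty$, whence $\Bdr(\Lambda')^H=\Bdr(\Lambda_\infty)$ by $t$-adic approximation. If $w\in{\mathbb W}(C)$, then $Tw\in{\mathbb W}(\Lambda')$ is fixed by $H$ and by any extension of $\gamma$. So $\lambda(Tw)\in\bdr$ by \eqref{constant}, and $\lambda(w)=0$ as before. Finally, for any sympathetic $\Lambda$, an element of $\Bdr(\Lambda)$ which vanishes at all $C$-points is zero, since this holds on the graded pieces $t^j\Lambda$. Hence $\lambda=0$.
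\end{proof}

\section{Filtered $(\varphi,N)$-modules}
In this chapter, $M$ is a $(\varphi,N)$-module over $F^\nr$ of finite dimension $h$. Tensor products with $M$ are taken over $F^\nr$.

\subsection{Review of period rings and vector bundles}\label{review}
Set ${\mathbb B}_e=\Bst^{N=0,\varphi=1}$ and $\B_e={\mathbb B}_e(C)$. We use the following classical facts. For (P1) and (P2), see \cite[\S\,5.3]{Fo94} and \cite{CF} on $C$-points, and \cite[\S\S\,8--9]{CB} for VS's. For (P3) and (P4), see \cite[Ch.\,8, Ch.\,10]{FF}, in particular \cite[Th.\,8.2.10]{FF}.

\begin{itemize}
\item[(P1)] We have $\Bst\subset\Bdr$, and the fundamental sequence $0\to\Q_p\to{\mathbb B}_e\to\Bdr/\Bdr^+\to0$ is exact.

\item[(P2)] For $r\in\Z$, we have\footnote{This is a form of the criterion for divisibility by $t$: an element of $\Bmax^+$ killed by $\theta\circ\varphi^n$ for all $n\geq0$ lies in $t\Bmax^+$. Indeed, to remove denominators one at a time, it suffices to divide by $t$ an element $y\in(M\otimes\Bst^+)^{N=0,\varphi=p^m}$ with $\theta(y)=0$. Taking the constant term in $\log[p^\flat]$ identifies $(M\otimes\Bst^+)^{N=0}$ with $M\otimes\Bcris^+$, compatibly with $\varphi$ and $\theta$. The coordinates of $y$ then span a $\varphi$-stable $F^\nr$-vector space killed by $\theta$, so $y/t\in M\otimes\Bmax^+$. Since $y/t$ is an eigenvector of $\varphi$ and $\varphi(\Bmax^+)\subset\Bcris^+$, it lies in $M\otimes\Bcris^+$.}
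$(M\otimes\Bst)^{N=0,\varphi=p^r}\cap(M\otimes\Bdr^+)=(M\otimes\Bst^+)^{N=0,\varphi=p^r}$.

\item[(P3)] The $\B_e$-module $M_e=(M\otimes\bst)^{N=0,\varphi=1}$ is free, and $M_e\otimes_{\B_e}\bst=M\otimes\bst$. For each $\bdr^+$-lattice $L\subset M\otimes\bdr$, there is a vector bundle $\E(M,L)$ on the Fargues--Fontaine curve with sections $M_e$ away from $\infty$ and completed stalk $L$ at $\infty$. Its space of global sections is $M_e\cap L$.

\item[(P4)] Every vector bundle on the curve is a direct sum of stable bundles $\O(\mu)$, $\mu\in\Q$, where $\O(\mu)$ has slope $\mu$ and $\O(0)=\O$.
\end{itemize}

\subsection{Shrinking the lattice}
\begin{proposition}\label{lattice}
Let $r\in\Z$, and let $L\subset M\otimes\bdr^+$ be a lattice such that $\E(M,t^{-r}L)$ has slopes $\geq0$. Let $e_1,\dots,e_h$ be a basis of $L$. There exist $n_1,\dots,n_h\in\N$ such that
$$L_0:=\bigoplus_jt^{n_j}\bdr^+e_j\quad\text{and}\quad V_0:=(M\otimes\bst^+)^{N=0,\varphi=p^r}\cap L_0$$
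have the following properties.

{\rm (i)} The maps $V_0\otimes_{\Q_p}\bst\to M\otimes\bst$ and $V_0\otimes_{\Q_p}\bdr^+\to L_0$ are isomorphisms.

{\rm (ii)} With ${\mathbb L}_0=L_0\otimes_{\bdr^+}\Bdr^+$, the sequence
\begin{equation}\label{key}
0\to V_0\to(M\otimes\Bst^+)^{N=0,\varphi=p^r}\to(M\otimes\Bdr^+)/{\mathbb L}_0\to0
\end{equation}
is exact, and its sequence of $C$-points is exact in ${\rm LH}$.
\end{proposition}
\begin{proof}
We first choose the $n_j$ so that $\E(M,t^{-r}L_0)$ is trivial, by induction on the degree of $\E=\E(M,t^{-r}L)$. If $\deg\E=0$, then $\E$ is trivial by (P4). Otherwise $\E={\mathscr P}\oplus{\mathscr Q}$, where ${\mathscr P}=\O(\mu)$ with $\mu>0$ and ${\mathscr Q}$ has slopes $\geq0$. The $t^{-r}e_j$ give coordinates on the fiber of $\E$ at $\infty$, and one of them, say the $j$-th, is nonzero on the fiber of ${\mathscr P}$. Replacing $e_j$ by $te_j$ replaces $\E$ by the kernel $\E'$ of this coordinate. We get an exact sequence
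$$0\to{\mathscr P}'\to\E'\to{\mathscr Q}\to0,$$
where ${\mathscr P}'$ has colength $1$ in ${\mathscr P}$. Let ${\mathscr P}'/{\mathscr S}$ be a nonzero quotient bundle of ${\mathscr P}'$, and let $\overline{\mathscr S}$ be the saturation of ${\mathscr S}$ in ${\mathscr P}$. Then ${\mathscr P}/\overline{\mathscr S}$ is nonzero, of slope $\geq\mu>0$, so
$$\deg({\mathscr P}'/{\mathscr S})\geq\deg({\mathscr P}/\overline{\mathscr S})-1\geq0.$$
Thus ${\mathscr P}'$ has slopes $\geq0$, hence so does $\E'$. As $\deg\E'=\deg\E-1$, the induction hypothesis applies.

By (P2) and (P3), $t^{-r}V_0$ is the space of global sections of the trivial bundle $\E(M,t^{-r}L_0)$. Hence $t^{-r}V_0\otimes\B_e=M_e$ and $V_0\otimes\bdr^+=L_0$, and (i) follows from (P3).

On $V_0$ we have $N=0$ and $\varphi=p^r$, so (i) gives $(M\otimes\Bst)^{N=0,\varphi=p^r}=V_0\otimes{\mathbb B}_e$. Tensoring (P1) with $V_0$, we obtain the exact sequence
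$$0\to V_0\to(M\otimes\Bst)^{N=0,\varphi=p^r}\to(M\otimes\Bdr)/{\mathbb L}_0\to0.$$
By (P2), its pullback to $(M\otimes\Bdr^+)/{\mathbb L}_0$ is \eqref{key}. The $C$-points of \eqref{key} form an exact sequence of Banach spaces, which is strict by the open mapping theorem.
\end{proof}

\section{The de Rham-to-pro-\'etale comparison theorem}
\subsection{The basic comparison theorem}
Let $X$ be a small smooth dagger variety over $C$. For $i\leq r$, we use the notation of \cite{CN2}:
\begin{align*}
H^{r,i}&=H^i_\proet(X,\Q_p(r)),& X^{r,i}&=(H^i_\hk(X)\otimes\bst^+)^{N=0,\varphi=p^r},\\
F^{r,i}&=H^i(F^r\rg_\dr(X/\bdr^+)),&{\rm DR}^{r,i}&=H^i(\rg_\dr(X/\bdr^+)/F^r),
\end{align*}
and $B^i=H^i_\dr(X/\bdr^+)$. Here is what we take from \cite{CN1} (the dagger version of Th.\,1.3, the properties of $\bdr^+$-cohomology in Ch.\,3, and the geometrization in Ch.\,7).

\begin{itemize}
\item[(B1)] $H^i_\hk(X)$ is a finite dimensional $(\varphi,N)$-module, and the Hyodo--Kato map is a topological isomorphism $H^i_\hk(X)\otimes\bdr^+\simeq B^i$.

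\item[(B2)] We have $F^0\rg_\dr(X/\bdr^+)=\rg_\dr(X/\bdr^+)$. For $r\geq0$, the cone of $t:F^r\rg_\dr(X/\bdr^+)\to F^{r+1}\rg_\dr(X/\bdr^+)$ is $\rg(X,\Omega^{\geq r+1})$.

\item[(B3)] In degrees $\leq r$, the complex $\rg_\proet(X,\Q_p(r))$ is the homotopy fiber product of $[\rg_\hk(X)\widehat\otimes\bst^+]^{N=0,\varphi=p^r}$ and $F^r\rg_\dr(X/\bdr^+)$ over $\rg_\dr(X/\bdr^+)$. For $i\leq r$ we have functorial exact sequences in ${\rm LH}$, the second of which is $\bdr^+$-linear:
\begin{gather}
X^{r,i-1}\oplus F^{r,i-1}\to B^{i-1}\to H^{r,i}\to X^{r,i}\oplus F^{r,i}\to B^i,\label{MV}\\
{\rm DR}^{r,i-1}\to F^{r,i}\to B^i\to{\rm DR}^{r,i}.\label{DR}
\end{gather}
They lift to exact sequences of VS's, in which the period rings are replaced by $\Bst^+$ and $\Bdr^+$. The lift of \eqref{DR} is $\Bdr^+$-linear, and its two outer terms are killed by $t^r$.

\item[(B4)] If $X=Y_C$, with $Y$ defined over $K$, there is a filtered quasi-isomorphism $\rg_\dr(Y)\widehat\otimes_K\bdr^+\simeq\rg_\dr(X/\bdr^+)$. It is $\G_K$-equivariant, as are the maps in (B1) and (B3), and $\G_K$ acts smoothly on $H^i_\hk(X)$.
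\end{itemize}

\subsection{The bicartesian square}\label{square}
From now on, $X$ has de Rham slopes $\geq0$. Fix $0\leq i\leq r$, set $M=H^i_\hk(X)$, and let $L\subset B^i=M\otimes\bdr^+$ be the image of $F^{r,i}$, as a module. By (B2), $L$ contains $t^rB^i$. Also by (B2), the modules $t^{-s}\,{\rm Im}(F^{s,i}\to B^i)$ increase with $s\geq0$ and are constant for $s\geq i$, because $H^i(X,\Omega^{\geq s+1})=0$ for such $s$. Hence
$$t^{-r}L=F^0H^i_\dr(X/\bdr).$$
So Proposition~\ref{lattice} applies to any basis of $L$, and provides $L_0$ and $V_0$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
The argument is the same in ${\rm LH}$ and for VS's. Lifting a basis of $L_0$ to cocycles, we see that the inclusion $L_0\to B^i$ factors through $F^{r,i}$. The map $X^{r,i}\to B^i/L_0$ is an epimorphism by \eqref{key}. Hence $X^{r,i}\oplus F^{r,i}\to B^i$ is an epimorphism. The same holds in degree $i-1$, so \eqref{MV} becomes the exact sequence
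\begin{equation*}
0\to H^{r,i}\to X^{r,i}\oplus F^{r,i}\to B^i\to0.\qedhere
\end{equation*}
\end{proof}

Denote by $\rho$ the map $H^{r,i}\to X^{r,i}$, and also its lift to VS's.

\begin{corollary}\label{filtration}
Let $V$ be the image of $\rho$. We have exact sequences in ${\rm LH}$
\begin{equation}\label{two}
{\rm DR}^{r,i-1}\to H^{r,i}\overset{\rho}{\to}V\to0,\qquad 0\to V_0\to V\to L/L_0\to0.
\end{equation}
We have the same sequences of VS's, with torsion Modules in the place of ${\rm DR}^{r,i-1}$ and $L/L_0$.
\end{corollary}
\begin{proof}
In either category, let $I$ be the image of $F^{r,i}\to B^i$; it contains $L_0$. Since the square is cartesian, ${\rm Ker}\,\rho\simeq{\rm Ker}(F^{r,i}\to B^i)$, which is a quotient of ${\rm DR}^{r,i-1}$ by \eqref{DR}. For the same reason, $V$ is the inverse image of $I$ in $X^{r,i}$. So \eqref{key} restricts to an exact sequence $0\to V_0\to V\to I/L_0\to0$.

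For VS's, the last term is a sub-Module of ${\mathbb B}^i/{\mathbb L}_0$, hence a torsion Module. In ${\rm LH}$ we have $I=L$: the map $F^{r,i}\to B^i$ factors through the closed submodule $L$, and $F^{r,i}\to L$ has a section, obtained by lifting a basis.
\end{proof}

\section{The pro-\'etale-to-de Rham comparison theorems}
We keep the notation of \S\,\ref{square}, with $r=i$. Define the period map
$$\per:H^i_\proet(X,\Q_p)\to(M\otimes\bst)^{N=0,\varphi=1},\qquad x\mapsto t^{-r}\rho(x\otimes\epsilon^{\otimes r}).$$
It is continuous, functorial in $X$, equivariant if $X$ is defined over $K$, and it lifts to VS's. Let $\B$ be $\bst$ or $\bdr$, and view $M^*\otimes\B$ as the module of $\B$-linear forms on $M\otimes\B$. All four isomorphisms of Theorem~\ref{main} will be given by $\mu\mapsto\mu\circ\per$, so they are functorial. Twisting by $\epsilon^{\otimes r}$ and multiplying by $t^r$, we see that it is enough to check their bijectivity for $H^{r,i}$ and $\mu\mapsto\mu\circ\rho$.

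\subsection{Varieties over $C$}
\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
Let ${\mathbb B}$ be $\Bst$ or $\Bdr$. As ${\mathbb B}\subset\Bdr$, Proposition~\ref{vanVS} shows that torsion Modules have no nonzero morphism to ${\mathbb B}$. By Corollary~\ref{filtration}, a morphism ${\mathbb H}^{r,i}\to{\mathbb B}$ therefore factors through ${\mathbb V}$, and is determined by its restriction to $V_0$. This defines the injection in
\begin{equation}\label{sandwich}
M^*\otimes\B\xrightarrow{\ \mu\mapsto\mu\circ\rho\ }\Hom_{\rm VS}({\mathbb H}^{r,i},{\mathbb B})\hookrightarrow\Hom_{\Q_p}(V_0,\B).
\end{equation}
The composite is the restriction of linear forms from $M\otimes\B=V_0\otimes\B$ to $V_0$, so it is bijective. Hence the first map, which is $\B$-linear, is bijective too. It remains to note that $M^*\otimes\bdr=\Hom_{\bdr^+}(B^i,\bdr)$, by (B1).
\end{proof}

\begin{remark}
The morphisms $\mu\circ\per$ are continuous. So (iii) also holds for morphisms of Topological Vector Spaces, which is the form stated in \cite[Th.\,9.8]{CN2}.
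\end{remark}

\subsection{Varieties over $K$}
Let $X=Y_C$, and set $D=H^i_\dr(Y)$, with its Hodge filtration. By (B1) and (B4), we have $M\otimes\bdr^+=B^i=D\otimes_K\bdr^+$.

\begin{lemma}\label{cech}
{\rm (i)} $\Hom_G({\rm DR}^{r,i-1},\bdr)=0$ for every open subgroup $G$ of $\G_K$.

{\rm (ii)} $L=\sum_{a=0}^rF^aD\otimes_Kt^{r-a}\bdr^+$.
\end{lemma}
\begin{proof}
Let $A$ be the \v Cech--de Rham complex of a countable admissible covering of $Y$ by dagger affinoids, with its Hodge filtration. By (B4), the groups ${\rm DR}^{r,\bullet}$ are computed by $(A\widehat\otimes_K\bdr^+)/F^r$. Choose a bounded family $(x_n)$ in $\bdr^+/t^r$ that lifts a Banach basis of $C$ over $K$. The $t^jx_n$, for $0\leq j<r$, form a Banach basis of $\bdr^+/t^r$. So every cochain is, in a unique way, a convergent sum
$$z=\sum_{j,n}z_{j,n}\otimes t^jx_n,\qquad z_{j,n}\in A/F^{r-j}A,$$
and the differential acts on each $z_{j,n}$ separately.

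(i) If $z$ is a cocycle, so is each $z_{j,n}$. Then $y\mapsto z_{j,n}\otimes y$ is a continuous equivariant map from $t^j\bdr^+/t^r\bdr^+$ to the space of cocycles. By Proposition~\ref{vanG}, applied to the fixed field of $G$, any $\lambda\in\Hom_G({\rm DR}^{r,i-1},\bdr)$ kills its image. Hence $\lambda(z)=0$ by continuity.

(ii) The inclusion $\supset$ is clear, and both sides contain $t^rB^i$. Take an element of $L$, and write it modulo $t^r$ as $\sum d_{j,n}\otimes t^jx_n$, with $d_{j,n}\in D$. Its image in ${\rm DR}^{r,i}$ is zero by \eqref{DR}. So each $d_{j,n}$ vanishes in $H^i(A/F^{r-j}A)$, which means that $d_{j,n}\in F^{r-j}D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
Choose a basis $f_1,\dots,f_h$ of $D$ adapted to the filtration, and let $a_j$ be the largest integer with $f_j\in F^{a_j}D$. By Lemma~\ref{cech}\,(ii), the $e_j=t^{r-a_j}f_j$ form a basis of $L$; we use this basis in Proposition~\ref{lattice}. Then $L_0$ and $V_0$ are stable under $\G_K$, the sequences \eqref{two} are equivariant, and $L/L_0$ is a direct sum of representations of the form $t^m\bdr^+/t^n\bdr^+$.

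Let $G\subset\G_K$ be an open subgroup. By Lemma~\ref{cech}\,(i) and Proposition~\ref{vanG}, neither ${\rm DR}^{r,i-1}$ nor $L/L_0$ has a nonzero $G$-equivariant morphism to $\B\subset\bdr$. As in \eqref{sandwich}, we get maps
$$(M^*\otimes\B)^G\to\Hom_G(H^{r,i},\B)\hookrightarrow\Hom_G(V_0,\B)$$
whose composite is bijective. Hence $\mu\mapsto\mu\circ\per$ is a bijection
\begin{equation}\label{final}
(M^*\otimes\B)^G\overset{\sim}{\to}\Hom_G(H^i_\proet(X,\Q_p),\B).
\end{equation}
It remains to identify the left-hand side and the extra structures.

\smallskip
$\bullet$ {\it Hyodo--Kato cohomology.} Take $\B=\bst$ and pass to the union over $G$. Since $M$ has a basis fixed by an open subgroup, and the smooth vectors of $\bst$ are $F^\nr$, the left-hand side of \eqref{final} becomes $M^*$. On the right-hand side, $\varphi$ and $N$ act through $\bst$ and $\G_K$ acts by conjugation. As $\per$ is equivariant, with $\varphi\circ\per=\per$ and $N\circ\per=0$, these actions correspond to
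$$\mu\mapsto\varphi\circ\mu\circ\varphi^{-1},\qquad\mu\mapsto N\circ\mu-\mu\circ N,\qquad\mu\mapsto\sigma\circ\mu\circ\sigma^{-1}.$$
On $M^*$, these formulas define the dual $(\varphi,N,\G_K)$-module.

\smallskip
$\bullet$ {\it De Rham cohomology.} Take $\B=\bdr$ and $G=\G_K$. The left-hand side of \eqref{final} is $(D^*\otimes_K\bdr)^{\G_K}=D^*$. The $m$-th step of the filtration of the right-hand side consists of the maps with values in $t^m\bdr^+$. Now $V$ generates $L$ over $\bdr^+$, because $V_0$ generates $L_0$ and $V$ surjects onto $L/L_0$. So the image of $\per$ generates $t^{-r}L=\sum_aF^aD\otimes t^{-a}\bdr^+$. It follows that, for $\mu\in D^*$, the map $\mu\circ\per$ takes values in $t^m\bdr^+$ if and only if $\mu(F^{1-m}D)=0$. This is the definition of $F^mD^*$, so the isomorphism respects the filtrations.
\end{proof}

\end{document}
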